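\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title{\textbf{A Short Construction of Ground State Solutions of the Complex Gross-Pitaevskii Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Hajaiej, Ibrahim and Masmoudi proved that the Gross-Pitaevskii equation of a pumped and damped condensate in a harmonic trap has solitary waves in a perturbative regime. We obtain their theorem from one application of the contraction principle. The balance between pumping and damping gives the amplitude of the wave explicitly in terms of its shape. Once this formula is inserted in the equation, the chemical potential is automatically real and no bifurcation equation remains to be solved. The only other tools are the spectrum of the harmonic oscillator and the Sobolev inequality, and the thresholds depend on the pumping profile only through its supremum. We also recover the variational characterization of the limiting state and the expansion of the solutions around it.

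\section{Introduction}

Exciton-polaritons are quasiparticles, part light and part matter, which form in semiconductor microcavities. Their small mass allows them to condense at much higher temperatures than atomic gases. Their lifetime is short, however, so the condensate has to be fed continuously, and it can be stationary only if the supply compensates the losses. Keeling and Berloff \cite{KB} modeled this situation by the complex Gross-Pitaevskii equation
\begin{equation}\label{NLS}\tag{GPPD}
i\frac{\partial\psi}{\partial t}=(-\Delta+V(x)+|\psi|^2)\psi+i(\sigma(x)-\alpha|\psi|^2)\psi .
\end{equation}
Here $x\in\mathbb R^2$, the trap is $V(x)=|x|^2$, the bounded function $\sigma\geq0$ is the pumping profile, and $\alpha>0$ measures the damping.

Stationary states of \eqref{NLS} were computed in \cite{SKMW}, and recent numerical work can be found in \cite{CCLR}. Their existence, in a perturbative regime, is the main theorem of Hajaiej, Ibrahim and Masmoudi \cite{HIM}. We know of no other proof of that theorem, and our purpose is to give a short one.

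The mass, the Hamiltonian and the balance functional are
\begin{align*}
\mathcal M(u)&:=\|u\|_2^2,\\
\mathcal H(u)&:=\frac12\big(\|\nabla u\|_2^2+\|xu\|_2^2\big)+\frac14\|u\|_4^4,\\
\mathcal K(u)&:=\int_{\mathbb R^2}(\sigma-\alpha|u|^2)|u|^2\,dx,
\end{align*}
where $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^2)$. Functions are complex-valued, and $(u,v)_2:=\int u\bar v\,dx$. We work in the Hilbert space
$$
\Sigma:=\{u\in H^1(\mathbb R^2):\ xu\in L^2\},\qquad \|u\|_\Sigma^2:=\|\nabla u\|_2^2+\|xu\|_2^2 .
$$
The harmonic oscillator $H_0:=-\Delta+V$ has lowest eigenvalue $2$, with normalized eigenfunction $\varphi_1(x)=\pi^{-1/2}e^{-|x|^2/2}$.

Following \cite{HIM}, we put a parameter $\varepsilon$ in front of the pumping and damping terms:
\begin{equation}\label{NLSeps}\tag{${\rm GPPD}_\varepsilon$}
i\frac{\partial\psi}{\partial t}=(H_0+|\psi|^2)\psi+i\varepsilon(\sigma-\alpha|\psi|^2)\psi .
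\end{equation}
A solitary wave is a solution $\psi=e^{-it\mu}Q(x)$ with $\mu$ real. Its profile satisfies
\begin{equation}\label{SP}\tag{$\mu$-${\rm SP}_\varepsilon$}
\mu Q=(H_0+|Q|^2)Q+i\varepsilon(\sigma-\alpha|Q|^2)Q,\qquad Q\in\Sigma\setminus\{0\}.
\end{equation}
The scalar product of this equation with $Q$ gives $(\operatorname{Im}\mu)\,\mathcal M(Q)=\varepsilon\mathcal K(Q)$. Thus, as observed in \cite{HIM}, for $\varepsilon\neq0$ the number $\mu$ is real exactly when $\mathcal K(Q)=0$. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $C_0>0$ with the following property. Let $\sigma\in L^\infty(\mathbb R^2)$ be non-negative and nontrivial, and set
$$
\alpha_0:=C_0\|\sigma\|_\infty,\qquad \varepsilon_0:=1/\alpha_0 .
$$
For all $\alpha>\alpha_0$ and $|\varepsilon|<\varepsilon_0$, problem \eqref{SP} has a solution $(Q_\varepsilon,\mu_\varepsilon)\in\Sigma\times(2,\infty)$ with $\mathcal K(Q_\varepsilon)=0$. In particular, $e^{-it\mu_\varepsilon}Q_\varepsilon$ is a solitary wave of \eqref{NLSeps}.
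\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{HIM}, where $\sigma$ is continuous and, by the standing assumption made in Section 2 of that paper, bounded. We do not need continuity. Note that $\varepsilon_0$ is independent of $\alpha$, and that $\varepsilon=1$ is allowed when $C_0\|\sigma\|_\infty<\min(1,\alpha)$. We do not consider the continuation to arbitrary $\varepsilon$, which is left open in \cite{HIM}, nor the separate result of that paper on the Cauchy problem.
\end{remark}

The proof in \cite{HIM} starts from the minimizers of $\mathcal H$ at fixed mass. Their continuity with respect to the mass, together with estimates for small and large masses, produces a minimizer $Q_0$ with $\mathcal K(Q_0)=0$. Two linearized operators at $Q_0$ are then inverted, one of them by a bifurcation analysis near $\varphi_1$ which requires $\alpha$ to be large. Finally, an approximate solution is built to third order in $\varepsilon$ and corrected by a contraction argument.

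We solve the constraint $\mathcal K(Q)=0$ first, and along rays, where it is explicit. If $Q=su$ with $s>0$, it reads
$$
\alpha s^2=\frac{\int\sigma|u|^2\,dx}{\int|u|^4\,dx}.
$$
With this value of $s$, the equation for $u$ is a perturbation of $H_0u=\mu u$ of size $(\alpha^{-1}+|\varepsilon|)\|\sigma\|_\infty$. We may let $\mu$ be complex, since it is bound to come out real. The component of the equation along $\varphi_1$ is then just the definition of $\mu$, and the rest is a fixed point problem for a contraction. The only operator to be inverted is $H_0-2$, and neither minimizers nor approximate solutions are needed.

The ingredients have well-known precedents. Splitting off a simple eigenfunction is the Lyapunov-Schmidt method, see \cite{CR}, and it appears for $\varepsilon=0$ in the appendix of \cite{HIM}. The closest arguments we know for equations with complex coefficients are those of \cite{CDW} and \cite{DS}. Cazenave, Dickstein and Weissler \cite{CDW} treat the complex Ginzburg-Landau equation with a small power. They also write the solution as a multiple of an eigenfunction plus an orthogonal correction, and they find the amplitude, the frequency and the correction together by the implicit function theorem. Dohnal and Siegl \cite{DS} obtain complex nonlinear eigenvalues by two fixed point iterations, and deduce that they are real from an antilinear symmetry. Here the choice of $s$ takes the place of that symmetry. Fixing the amplitude of each iterate by an integral identity is the idea behind the numerical methods of Petviashvili (see \cite{PS}) and of Ablowitz and Musslimani \cite{AM}. The balance of gain and loss is also used formally in the physics literature to predict the amplitude of a Gaussian mode, for instance in \cite{MMS}.

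Section 2 contains two elementary lemmas. In Section 3 we prove Theorem \ref{main}. We then show that $Q_0$ minimizes $\mathcal H$ at its mass and that $Q_\varepsilon$ has an expansion of the form given in Theorem 3.1 of \cite{HIM}.

\section{Preliminaries}

We use two classical facts. The first is the Sobolev embedding $H^1(\mathbb R^2)\subset L^p(\mathbb R^2)$ for $2\leq p<\infty$, see \cite{LL}. The second is that the Hermite functions $(\varphi_j)_{j\geq1}$ form a real orthonormal basis of $L^2(\mathbb R^2)$, with $H_0\varphi_j=\omega_j\varphi_j$, $\omega_1=2$ and $\omega_j\geq4$ for $j\geq2$, see \cite{T}. The space $\Sigma$ is the form domain of $H_0$, so that
\begin{equation}\label{hermite}
\|u\|_\Sigma^2=\sum_{j\geq1}\omega_j|(u,\varphi_j)_2|^2\geq2\|u\|_2^2 .
\end{equation}

\begin{lemma}\label{resolvent}
For $f\in L^2$ orthogonal to $\varphi_1$, set
$$
Rf:=\sum_{j\geq2}\frac{(f,\varphi_j)_2}{\omega_j-2}\,\varphi_j .
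$$
Then $(Rf,\varphi_1)_2=0$, $(H_0-2)Rf=f$ and $\|Rf\|_\Sigma\leq\|f\|_2$.
\end{lemma}

\begin{proof}
The two identities hold coefficient by coefficient. The estimate follows from \eqref{hermite}, because $\omega\leq(\omega-2)^2$ for $\omega\geq4$.
\end{proof}

The shape of the solution will be found in the closed subset
$$
B:=\{u\in\Sigma:\ (u,\varphi_1)_2=1,\ \ \|u-\varphi_1\|_\Sigma\leq1\}
$$
of $\Sigma$. For $u\in B$, define
\begin{align}
m(u)&:=\|u\|_4^{-4}\int_{\mathbb R^2}\sigma|u|^2\,dx,\label{defm}\\
N(u)&:=(\alpha^{-1}-i\varepsilon)\,m(u)|u|^2u+i\varepsilon\sigma u,\label{defN}\\
F(u)&:=(N(u),\varphi_1)_2\,u-N(u).\label{defF}
\end{align}
Since $(u,\varphi_1)_2=1$, the function $F(u)$ is orthogonal to $\varphi_1$. The choice of $m(u)$ makes the terms containing $\varepsilon$ cancel in $(N(u),u)_2$:
\begin{equation}\label{balance}
(N(u),u)_2=\frac1\alpha\int_{\mathbb R^2}\sigma|u|^2\,dx .
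\end{equation}
For a map $f$ from $B$ to a normed space, we write
$$
[f]:=\sup_{u\in B}\|f(u)\|+\sup_{u\neq v\in B}\frac{\|f(u)-f(v)\|}{\|u-v\|_\Sigma}.
$$

\begin{lemma}\label{lipschitz}
There is an absolute constant $C>0$ such that, for all $\alpha>0$ and $\varepsilon\in\mathbb R$, the maps $N,F:B\to L^2$ satisfy
$$
[N]+[F]\leq C(\alpha^{-1}+|\varepsilon|)\|\sigma\|_\infty .
$$
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. We use repeatedly the product rule $[b(f,g)]\leq\|b\|\,[f]\,[g]$, valid for any bounded real-bilinear map $b$. By the Sobolev embedding, the inclusions of $B$ in $L^2$, $L^4$ and $L^6$ are bounded and Lipschitz. H\"older's inequality and the product rule then give
$$
\big[\,|u|^2u\,\big]+\big[\,\|u\|_4^4\,\big]\lesssim1,\qquad
[\,\sigma u\,]+\Big[\int\sigma|u|^2\,dx\Big]\lesssim\|\sigma\|_\infty,
$$
where $|u|^2u$ and $\sigma u$ are measured in $L^2$. On $B$ we have
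\begin{equation}\label{lower}
1=(u,\varphi_1)_2\leq\|\varphi_1\|_{4/3}\|u\|_4 .
\end{equation}
Since $t\mapsto1/t$ is bounded and Lipschitz away from $0$, it follows that $\big[\,\|u\|_4^{-4}\,\big]\lesssim1$. Applying the product rule to \eqref{defm}, \eqref{defN} and \eqref{defF} in turn, we get $[m]\lesssim\|\sigma\|_\infty$, then $[N]\lesssim(\alpha^{-1}+|\varepsilon|)\|\sigma\|_\infty$, and finally $[F]\lesssim[N]$.
\end{proof}

\section{Ground State Solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C_0:=4C$, with $C$ as in Lemma \ref{lipschitz}. For $\alpha>\alpha_0$ and $|\varepsilon|<\varepsilon_0$ we then have $[N]+[F]\leq\frac12$. By Lemma \ref{resolvent}, the map
$$
\Phi_\varepsilon(u):=\varphi_1+RF(u)
$$
sends $B$ into itself and has Lipschitz constant at most $\frac12$. Let $u=u_\varepsilon$ be its unique fixed point in $B$. Applying $H_0-2$ gives $(H_0-2)u=F(u)$, that is,
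\begin{equation}\label{shape}
H_0u+N(u)=\mu_\varepsilon u,\qquad\mbox{where}\quad\mu_\varepsilon:=2+(N(u),\varphi_1)_2\in\mathbb C .
\end{equation}

We claim that $m(u)>0$. Otherwise $m(u)=0$ and $\sigma u=0$, because $\sigma\geq0$. Then $N(u)=0$, so $u=\Phi_\varepsilon(u)=\varphi_1$. Since $\varphi_1$ vanishes nowhere, $\sigma u=0$ forces $\sigma=0$, which is excluded.

Now take the scalar product of \eqref{shape} with $u$. By \eqref{balance} and \eqref{hermite},
$$
\mu_\varepsilon\|u\|_2^2=\|u\|_\Sigma^2+\frac1\alpha\int_{\mathbb R^2}\sigma|u|^2\,dx>2\|u\|_2^2 .
$$
Hence $\mu_\varepsilon$ is real and larger than $2$. Finally, set
\begin{equation}\label{defQ}
Q_\varepsilon:=\sqrt{m(u)/\alpha}\;u\neq0 .
\end{equation}
Then $m(u)|u|^2=\alpha|Q_\varepsilon|^2$, so that $\mathcal K(Q_\varepsilon)=0$ by \eqref{defm}, and
$$
N(u)=|Q_\varepsilon|^2u+i\varepsilon(\sigma-\alpha|Q_\varepsilon|^2)u .
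$$
Multiplying \eqref{shape} by $\sqrt{m(u)/\alpha}$ gives \eqref{SP}.
\end{proof}

The existence proof is complete. The next theorem explains in what sense these solutions are ground states. It corresponds to Proposition 3.1 and Theorem 3.1 of \cite{HIM} for $\alpha>\alpha_0$, and it applies in particular to the Heaviside profiles considered there.

\begin{theorem}\label{ground}
Fix $\sigma$ and $\alpha>\alpha_0$ as in Theorem \ref{main}, and let $(Q_\varepsilon,\mu_\varepsilon)$ be given by \eqref{shape} and \eqref{defQ}.
\begin{enumerate}
\item[(i)] The function $Q_0$ is non-negative and radial. Up to a constant phase, it is the only minimizer of $\mathcal H$ on $\{v\in\Sigma:\mathcal M(v)=\mathcal M(Q_0)\}$.
\item[(ii)] There are real-valued $Q_{1i},Q_{2r},Q_{3i}\in\Sigma$ and a real number $\mu^{(2)}$ such that, for $|\varepsilon|\leq\varepsilon_0/2$,
$$
Q_\varepsilon=Q_0+i\varepsilon Q_{1i}+\varepsilon^2Q_{2r}+i\varepsilon^3Q_{3i}+\psi_\varepsilon,\qquad
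\mu_\varepsilon=\mu_0+\varepsilon^2\mu^{(2)}+\kappa_\varepsilon,
$$
where, with constants depending on $\sigma$ and $\alpha$,
$$
|\kappa_\varepsilon|+\|\operatorname{Re}\psi_\varepsilon\|_\Sigma\lesssim\varepsilon^4,\qquad
\|\operatorname{Im}\psi_\varepsilon\|_\Sigma\lesssim|\varepsilon|^5 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $q(v):=\|v\|_\Sigma^2+\int(|Q_0|^2-\mu_0)|v|^2\,dx$ be the quadratic form of $L_-:=H_0+|Q_0|^2-\mu_0$. We have $L_-Q_0=0$, and $\mu_0\leq2+[N]<4$ by \eqref{shape}. Since $(Q_0,\varphi_1)_2>0$, every $v\in\Sigma$ can be written as $v=cQ_0+w$ with $c\in\mathbb C$ and $(w,\varphi_1)_2=0$. By \eqref{hermite},
$$
q(v)=q(w)\geq(4-\mu_0)\|w\|_2^2 .
$$
Thus $q\geq0$, and $q$ vanishes exactly on $\mathbb CQ_0$. If $\mathcal M(v)=\mathcal M(Q_0)$, expanding the square and using $q(Q_0)=0$ gives the standard identity
$$
\mathcal H(v)-\mathcal H(Q_0)=\frac12\,q(v)+\frac14\int_{\mathbb R^2}\big(|v|^2-|Q_0|^2\big)^2\,dx .
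$$
The minimizers are therefore the functions $e^{i\theta}Q_0$, $\theta\in\mathbb R$. Every rotation of $Q_0$ is a minimizer, and so is $|Q_0|$, because $|\nabla|Q_0||\leq|\nabla Q_0|$. Each of these functions has positive scalar product with $\varphi_1$, so each equals $Q_0$.

(ii) Regard $\Sigma$ as a real Banach space. The map $(\varepsilon,u)\mapsto\Phi_\varepsilon(u)$ is a continuous polynomial map divided by $\|u\|_4^4$. By \eqref{lower}, it is smooth for $u$ in the affine space $\{(u,\varphi_1)_2=1\}$. Since $\|u_\varepsilon-\varphi_1\|_\Sigma\leq\frac12$, the fixed point lies in the interior of $B$ relative to this space, and $\|D_u\Phi_\varepsilon(u_\varepsilon)\|\leq\frac12$. The implicit function theorem and the uniqueness of the fixed point show that $u_\varepsilon$ is a smooth function of $\varepsilon\in(-\varepsilon_0,\varepsilon_0)$. As $m(u_\varepsilon)>0$, the same holds for $Q_\varepsilon$ and $\mu_\varepsilon$.

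Complex conjugation preserves $B$, and $\overline{\Phi_\varepsilon(u)}=\Phi_{-\varepsilon}(\bar u)$. By uniqueness, $u_{-\varepsilon}=\overline{u_\varepsilon}$, whence
$$
Q_{-\varepsilon}=\overline{Q_\varepsilon},\qquad\mu_{-\varepsilon}=\mu_\varepsilon .
$$
So $\operatorname{Re}Q_\varepsilon$ and $\mu_\varepsilon$ are even in $\varepsilon$, while $\operatorname{Im}Q_\varepsilon$ is odd. Taylor's formula now gives (ii).
\end{proof}

\begin{remark}
In \cite{HIM} the phase is fixed by $(Q_{1i},Q_0)_2=(Q_{3i},Q_0)_2=0$. This normalization is also available here. Indeed, $(u_\varepsilon,u_0)_2=1+(u_\varepsilon-\varphi_1,u_0-\varphi_1)_2\neq0$, so we may multiply $Q_\varepsilon$ by the phase which makes $(Q_\varepsilon,Q_0)_2$ positive. This preserves both the smoothness and the symmetry used above. Equations for the coefficients follow by matching powers of $\varepsilon$ in \eqref{SP}, the first one being $L_-Q_{1i}=(\alpha Q_0^2-\sigma)Q_0$.
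\end{remark}

\end{document}
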